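\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsfonts,amsmath}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\L}[1]{\mathbf{L^{#1}}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gas}{\mathcal{G}}
\newcommand{\liq}{\mathcal{L}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\oi}[1]{\mathopen]#1\mathclose[}
\newcommand{\tv}{\operatorname{TV}}
\newcommand{\wtv}{\operatorname{WTV}}

\begin{document}

\title{The Non Smooth Incompressible Limit \\
  of 1D Euler Equations: a Proof by Contraction}
\author{Claude}
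\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent We give a short proof of the theorem of Colombo, Guerra and
  Schleper on the incompressible limit of entropy solutions for a 1D
  droplet in a gas. The proof also yields a rate of convergence, uniform
  in time.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

For smooth solutions to the Euler equations, the passage from compressible
to incompressible flow has been understood since the work of Klainerman and
Majda~\cite{KM81, KM82}; see also the survey~\cite{Schochet}. In general,
such solutions last only a finite time. Colombo, Guerra and
Schleper~\cite{CGS} obtained a one dimensional counterpart that allows for
shocks and holds for all times.

Their model describes a liquid of mass $m$ lying between two columns of gas.
In the Lagrangian coordinate $z$, the liquid occupies $\liq = \oi{0,m}$ and
the gas occupies $\gas = \R \setminus [0,m]$. The specific volume $\tau$ and
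the speed $v$ satisfy
\begin{equation}
  \label{eq:Model}
  \left\{
    \begin{array}{l}
      \partial_t \tau - \partial_z v = 0 \\
      \partial_t v + \partial_z p = 0 \\
      p, v \mbox{ continuous across } z=0 \mbox{ and } z=m,
    \end{array}
  \right.
  \qquad
  p = \left\{
    \begin{array}{ll}
      p_g(\tau) & z \in \gas \\
      p^\eta(\tau) & z \in \liq .
    \end{array}
  \right.
\end{equation}
The pressure law of the liquid is linear, with Lagrangian sound speed $\eta$:
\begin{equation}
  \label{eq:linear}
  p^\eta(\tau) = \bar p - \eta^2 \, (\tau - \bar\tau_l) .
\end{equation}
As $\eta \to +\infty$, the droplet should turn into a rigid body, whose speed
$v_l$ obeys Newton's law:
\begin{equation}
  \label{eq:Incomp}
  \left\{
    \begin{array}{l}
      \partial_t \tau - \partial_z v = 0, \qquad
      \partial_t v + \partial_z p_g(\tau) = 0 \qquad (z \in \gas) \\[2pt]
      m \, \dot v_l = p_g\left(\tau(t,0-)\right) - p_g\left(\tau(t,m+)\right)
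      \\[2pt]
      v(t,0-) = v(t,m+) = v_l(t) .
    \end{array}
  \right.
\end{equation}
Here is the main result of~\cite{CGS} in informal terms. Its precise form
consists of Theorems~\ref{thm:WP} and~\ref{thm:Main}.

\begin{theorem}
  \label{thm:one}
  Let $p_g$ satisfy condition~\textbf{(p)} below. Consider initial data that
  are constant in the liquid and whose pressure and speed are small $\BV$
  perturbations of a constant state.
  \begin{enumerate}
  \item Problem~\eqref{eq:Model}--\eqref{eq:linear} is globally well posed
    for all large $\eta$, under a smallness condition independent of $\eta$.
  \item As $\eta \to +\infty$, its solution converges to a solution
    to~\eqref{eq:Incomp}. In the liquid, the density tends to $1/\bar\tau_l$
    and the speed to $v_l(t)$ in $\Lloc$. The pressure there tends weak* in
    $\L\infty$ to the linear interpolation of the gas pressures at the two
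    interfaces.
  \end{enumerate}
\end{theorem}

The proof in~\cite{CGS} runs a front tracking algorithm through both phases.
It requires interaction estimates at the interfaces, a Glimm functional
uniform in $\eta$, an argument against the accumulation of interactions and a
further functional for the traces. The semigroup at fixed $\eta$ is taken
from~\cite{CS}, and the limit is reached by compactness. Colombo and Guerra
extended this method to a nonlinear liquid in~\cite{CG16}. In~\cite{CG17} they
showed that the limit does not depend on the subsequence, by means of a well
posedness theory for~\eqref{eq:Incomp}.

The present proof needs none of these steps. We regard the two phases as
exchanging signals through the interfaces. The gas receives a signal $a(t)$
and returns a signal $b(t)$. For small data it reflects very little: the map
$a \mapsto b$ has Lipschitz constant $1/20$ in $\L1$. This fact concerns one
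gas on a half line and does not involve $\eta$. The liquid receives $b$ and
returns $a$. By d'Alembert's formula, this second map has Lipschitz constant
$3$, however large $\eta$ is. Hence~\eqref{eq:Model} is the fixed point
equation of a contraction. The same two inequalities give the $\BV$ bounds and
the Lipschitz dependence on the data. A rigid body also amplifies signals by at
most $3$, and this shows directly that the solutions form a Cauchy family as
$\eta\to+\infty$, with an error $O(1/\eta)$ uniform in time. The linearity
of~\eqref{eq:linear} is essential here, so the nonlinear liquid of~\cite{CG16}
is not covered.

We take from the literature the classical theory of a single system on a half
line, as stated in Proposition~\ref{prop:ibvp}. The smallness of the
reflection is proved in full, with known tools: the weights of Bressan, Liu and
Yang~\cite{BLY}; the averaged speeds of Hu and LeFloch~\cite{HL}, whose
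monotonicity for the $p$-system is exploited in~\cite{LeFloch}; and a large
coefficient on the outgoing family, as is customary in boundary value
problems~\cite{CG10, DM}. Requiring a loop of reflections to have gain below
one is the principle behind dissipative boundary conditions, see for
instance~\cite{CEGGP}. A fully linear droplet is computed explicitly
in~\cite{CGex}, and the use of the mean speed of the liquid as an approximate
solution to Newton's law comes from~\cite{CG17}.

Section~\ref{sec:WP} contains the definitions and the precise statements. The
proofs are in Section~\ref{sec:TD}.

\section{The Incompressible Limit}
\label{sec:WP}

Write $u = (\tau,v)$. Fix a gas state $\bar u_g = (\bar\tau_g, \bar v_g)$ and
a liquid state $\bar u_l = (\bar\tau_l, \bar v_l)$, and set
$\bar u = \bar u_g \, \chi_\gas + \bar u_l \, \chi_\liq$. We assume:
\begin{description}
\item[(p)] $p_g \in \mathbf{C^4}(\R^+;\R^+)$, with $p_g' < 0$ and $p_g'' > 0$.
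\item[(c)] $|\bar p - p_g(\bar\tau_g)| + |\bar v_l - \bar v_g| < \delta_*$,
  where $\delta_*$ is the constant in the theorems below.
\end{description}
Condition~\textbf{(c)} is tacit in~\cite{CGS}, where the waves issuing from
the interfaces have to be small. It cannot be dropped: if
$p_g(\tau) = \tau^{-\gamma}$ with $\gamma>1$, a large difference of speeds
opens a vacuum behind the droplet.

\begin{definition}
  \label{def:sol}
  A solution to~\eqref{eq:Model} is an $\L1$-continuous map $t \mapsto u(t)$,
  with values in $\bar u + (\L1\cap\BV)(\R;\R^2)$ and with $\tau>0$, that is a
  weak entropy solution in each phase and whose pressure and speed have equal
  traces on the two sides of each interface for a.e.~$t$.
\end{definition}

\begin{definition}
  \label{def:solInc}
  A solution to~\eqref{eq:Incomp} is a pair $(u,v_l)$. Here $u$ is a weak
  entropy solution in the gas, $\L1$-continuous with values in
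  $\bar u_g + (\L1\cap\BV)(\gas;\R^2)$, the speed $v_l$ is in
  $\mathbf{W^{1,\infty}}(\R^+;\R)$, and the last two lines
  of~\eqref{eq:Incomp} hold for a.e.~$t$.
\end{definition}

Below, $\tv$ is the essential total variation. We use a weighted variation, as
in~\cite{CG16}, and a weighted norm:
\begin{displaymath}
  \wtv_\eta(u) = \tv(p;\R) + \tv(v;\R) + \eta \tv(v;\liq),
  \qquad
  \norm{u}_\eta = \norm{u}_{\L1(\R)} + \eta \norm{\tau}_{\L1(\liq)} .
\end{displaymath}
Note that $\tv(p;\liq) = \eta^2 \tv(\tau;\liq)$. The next two theorems
contain~\cite[Theorems~2.3 and~2.4]{CGS}, item by item.

\begin{theorem}
  \label{thm:WP}
  Assume~\textbf{(p)}. There are positive $\delta_*, \delta, \Delta, L,
  \eta_*$, depending only on $p_g$, $\bar\tau_g$, $\bar\tau_l$ and $m$, such
  that under~\textbf{(c)}, for every $\eta > \eta_*$, there exist a domain
  $\mathcal{D}^\eta$ and a map
  $S^\eta \colon \R^+ \times \mathcal{D}^\eta \to \mathcal{D}^\eta$ with the
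  properties below. We write $u^\eta(t) = S^\eta_t u$.
  \begin{enumerate}
  \item $\mathcal{D}^\eta$ contains every $u \in \bar u + \L1\cap\BV$ with
    $\wtv_\eta(u) < \delta$. In particular, it contains those with
    $\tv\left((u-\bar u)\chi_\gas\right) < \delta_*$ and
    $\tv\left((u-\bar u)\chi_\liq\right) < \delta_*/\eta^2$.
  \item $S^\eta_0$ is the identity and
    $S^\eta_{t_1} \circ S^\eta_{t_2} = S^\eta_{t_1+t_2}$.
  \item $\norm{S^\eta_t u - S^\eta_t \tilde u}_\eta \leq
    L \norm{u - \tilde u}_\eta$ for all $t \geq 0$. Hence, $S^\eta_t$ is
    Lipschitz in $\L1$ with constant $(1+\eta)L$.
  \item $\norm{u^\eta(t_1) - u^\eta(t_2)}_\eta \leq L \, |t_1-t_2|$.
  \item For piecewise constant $u$ and small $t$, $u^\eta(t)$ is obtained by
    gluing the Lax solutions to the Riemann problems at the jumps and at the
    interfaces.
  \item $u^\eta$ solves~\eqref{eq:Model} in the sense of
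    Definition~\ref{def:sol}.
  \item $\wtv_\eta\left(u^\eta(t)\right) < \Delta$ for all $t \geq 0$.
  \item For $z \in \gas$, the specific volume, the speed and the pressure at
    $z$ have total variation in time at most $\Delta$.
  \item $\int_0^{+\infty} |u^\eta(t,z_1) - u^\eta(t,z_2)| \, dt \leq
    L \, |z_1-z_2|$ for $z_1,z_2$ in the same component of $\gas$.
  \end{enumerate}
\end{theorem}

\begin{theorem}
  \label{thm:Main}
  The constants in Theorem~\ref{thm:WP} can be chosen so that the following
  also holds. Let $u^o_g \in \bar u_g + \L1(\gas;\R^2)$ satisfy
  $\tv(u^o_g) < \delta_*$, and set
  $u^o = u^o_g \, \chi_\gas + \bar u_l \, \chi_\liq$. Then:
  \begin{enumerate}
  \item $u^o \in \mathcal{D}^\eta$ for all $\eta > \eta_*$.
  \item As $\eta\to+\infty$, $u^\eta(t) = S^\eta_t u^o$ converges to a limit
    $u_*(t)$. For all $t\geq0$ and $\eta>\eta_*$,
    \begin{displaymath}
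      u_*(t) \in \mathcal{D}^\eta
      \qquad \mbox{and} \qquad
      \norm{u^\eta(t) - u_*(t)}_{\L1(\R)} \leq L/\eta .
    \end{displaymath}
  \item In the liquid, $u_*(t,z) = \left(\bar\tau_l, v_l(t)\right)$ with
    $v_l \in \mathbf{W^{1,\infty}}(\R^+;\R)$.
  \item $\int_0^T |u^\eta(t,z\pm) - u_*(t,z\pm)| \, dt \to 0$ for all
    $z \in \R$ and $T>0$.
  \item The pair $(u_*|_\gas, v_l)$ solves~\eqref{eq:Incomp} in the sense of
    Definition~\ref{def:solInc}.
  \item The pressure of the liquid converges weak* in
    $\L\infty(\R^+\times\liq)$ to
    \begin{displaymath}
      p_l(t,z) = \left(1-\frac{z}{m}\right) p_g\left(\tau_*(t,0-)\right)
      + \frac{z}{m} \, p_g\left(\tau_*(t,m+)\right) .
    \end{displaymath}
    In particular, the traces of $p_l$ are those of the gas pressure.
  \end{enumerate}
\end{theorem}

The Eulerian formulation is equivalent to the Lagrangian one~\cite{Wagner}.
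The position of the particle $z$ is
\begin{displaymath}
  x^\eta(t,z) = x_o + \int_0^t v^\eta(s,0-) \, ds
  + \int_0^z \tau^\eta(t,\zeta) \, d\zeta .
\end{displaymath}
These maps are bi-Lipschitz in $z$, uniformly in $\eta$. By points~2 and~4 of
Theorem~\ref{thm:Main}, they converge uniformly for bounded times, and their
Jacobians $\tau^\eta$ converge in $\Lloc$. The $\Lloc$ and weak* limits above
therefore carry over to Eulerian coordinates. The limit map is affine on
$\liq$, so that $p_l$ is affine in $x$ as well.

\section{Technical Details}
\label{sec:TD}

Adding constants to $p$ and $v$ does not affect the equations. From now on,
pressures are measured from $p_g(\bar\tau_g)$ and speeds from $\bar v_g$. On
$\R^2$ we use the $\ell^1$ norm. The letter $C$ denotes constants depending
only on $p_g$, $\bar\tau_g$ and $m$. We often use that
$\norm{f}_{\L\infty} \leq \tv(f)$ if $f$ is integrable on an unbounded
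interval.

In the gas, $\tau = \mathcal{T}(p)$ with $\mathcal{T}' < 0 < \mathcal{T}''$.
Hence, the averaged sound speed
\begin{displaymath}
  \hat c(p,\tilde p) =
  \left( -\int_0^1 \mathcal{T}'\left(\tilde p + \alpha (p-\tilde p)\right)
    d\alpha \right)^{-1/2}
\end{displaymath}
is $\mathbf{C^1}$, symmetric and strictly increasing in each variable. It
satisfies $p - \tilde p = -\hat c^{\,2} \, (\tau-\tilde\tau)$. A $2$-shock with
left and right pressures $p^-$ and $p^+$ has $p^- > p^+$ and speed
$\hat c(p^-,p^+)$. Set $c = \hat c(0,0)$.

Use the variables $y = z-m$, $w = v$ in the right column of gas, and $y=-z$,
$w=-v$ in the left one. In both, we consider for $U = (p,w)$ the problem
\begin{equation}
  \label{eq:ibvp}
  \left\{
    \begin{array}{l}
      \partial_t \mathcal{T}(p) - \partial_y w = 0, \qquad
      \partial_t w + \partial_y p = 0 \qquad (y>0) \\[2pt]
      U(0,\cdot) = U^o, \qquad (p + c \, w)(t,0+) = a(t) .
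    \end{array}
  \right.
\end{equation}
The boundary is non characteristic, and $p+cw$ has nonzero derivative along
the second eigenvector. The classical theory of~\cite{Amadori, DM} thus
applies. We quote it from~\cite[Theorem~2.2, Proposition~2.3 and the
construction in Section~4]{CG10}; see also~\cite[Chapter~7]{Bressan}.

\begin{proposition}
  \label{prop:ibvp}
  There is $\delta_0>0$ such that, for $U^o$ and $a$ in $\L1(\R^+)$ of size
  $\theta = \tv(U^o) + \tv(a) \leq \delta_0$, problem~\eqref{eq:ibvp} has a
  global weak entropy solution $U = \mathcal{P}(U^o,a)$ with these properties.
  \begin{enumerate}[(G1)]
  \item $\tv\left(U(t)\right) \leq C\theta$,
    $\norm{U(t_1)-U(t_2)}_{\L1} \leq C\theta \, |t_1-t_2|$ and
    \begin{displaymath}
      \int_0^{+\infty} |U(t,y_1)-U(t,y_2)| \, dt \leq C\theta \, |y_1-y_2| .
    \end{displaymath}
  \item $U(t+\cdot) = \mathcal{P}\left(U(t), a(t+\cdot)\right)$, if the latter
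    data have size at most $\delta_0$.
  \item For piecewise constant $U^o$ there is $t_0>0$ such that, whenever $a$
    is constant on $\oi{0,t_0}$, $U$ is given up to time $t_0$ by the Lax
    solutions at the jumps and by one $2$-wave issuing from the corner.
  \item $U$ is the limit as $\epsilon \to 0$, in $\Lloc$ at each time and in
    $\L1$ at $t=0$, of piecewise constant front tracking approximations. The
    strength $s$ of a front is comparable to its jump. The fronts are Lax
    shocks, rarefaction fronts with $s \leq C\epsilon$, and nonphysical fronts
    of bounded speed and total strength at most $C\epsilon$. The first two
    kinds have speed errors at most $C\epsilon$.

    A multiple $\Upsilon(t) \leq C\delta_0$ of the Glimm functional bounds the
    total strength and changes only at interactions, including those at the
    boundary. There it decreases, by at least the increase of the total
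    strength of the $1$-fronts plus that of the $2$-fronts, negative
    increases being counted as zero.
  \end{enumerate}
\end{proposition}

The signal returned by the gas is $b(t) = (p - c\,w)(t,0+)$. For the system
linearized at $U=0$, it would not depend on $a$ at all. The next lemma is the
nonlinear version of this remark.

\begin{lemma}
  \label{lem:gas}
  If $\delta_0$ is small enough, any two solutions $U = \mathcal{P}(U^o,a)$
  and $\tilde U = \mathcal{P}(\tilde U^o,\tilde a)$ satisfy, for all
  $T \geq 0$,
  \begin{equation}
    \label{eq:gasL1}
    \frac1C \, \|U(T)-\tilde U(T)\|_{\L1} + 20 \int_0^T |b-\tilde b| \, dt
    \leq
    C \, \|U^o-\tilde U^o\|_{\L1} + \int_0^T |a-\tilde a| \, dt .
  \end{equation}
  Moreover, $b \in \L1(\R^+)$ and
  \begin{equation}
    \label{eq:gasTV}
    \tv(b) \leq \frac1{10} \tv(a) + C \tv(U^o) .
  \end{equation}
\end{lemma}

\begin{proof}
  \textbf{The Functional.} At first, let $U$ and $\tilde U$ be
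  $\epsilon$-approximations as in~(G4). Put $P = p-\tilde p$,
  $V = w - \tilde w$, $\hat c = \hat c(p,\tilde p)$ and
  \begin{displaymath}
    q_1 = P/\hat c - V, \qquad q_2 = P/\hat c + V, \qquad
    \lambda_1 = -\hat c, \qquad \lambda_2 = \hat c .
  \end{displaymath}
  Let \emph{ahead} mean to the left when $i=1$ and to the right when $i=2$.
  Define $N_i(t,y)$ as the total strength of the following fronts:
  \begin{itemize}
  \item the fronts of family $3-i$, in $U$ or in $\tilde U$, ahead of $y$;
  \item if $q_i(t,y)>0$, the $i$-fronts of $U$ behind $y$ and those of
    $\tilde U$ ahead of $y$; otherwise, the same with $U$ and $\tilde U$
    exchanged.
  \end{itemize}
  For a fixed $\xi>0$, set
  \begin{displaymath}
    W_i = 1 + \kappa \, (N_i + \Upsilon + \tilde\Upsilon),
    \qquad
    \Phi(t) = \int_\xi^{+\infty} \left(61 \, W_1 |q_1| + W_2 |q_2|\right) dy .
  \end{displaymath}
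  The constant $\kappa$ is chosen below. We then take $\delta_0$ so small that
  $W_i \leq 2$ and $\kappa\delta_0 \leq 1$. Thus $\kappa s \leq 1$ for every
  front, and the constants $C$ do not depend on $\kappa$.

  The functional $\Phi$ is equivalent to the $\L1$ distance on
  $\oi{\xi,+\infty}$. By~(G4), the weights do not increase at interaction
  times, and neither does $\Phi$. Between these times,
  \begin{equation}
    \label{eq:dPhi}
    \dot\Phi = \hat c \left(W_2|q_2| - 61\,W_1|q_1|\right)\Big|_{y=\xi}
    + \sum_{\text{fronts in } y>\xi} (61 \, E_1 + E_2),
    \qquad
    E_i = \big[ W_i \, |q_i| \, (\lambda_i-\sigma) \big] .
  \end{equation}
  Here $\sigma$ is the speed of the front and $[f] = f^+-f^-$ is the right
  value minus the left one. Overlapping fronts of $U$ and $\tilde U$ count as
  two consecutive jumps.

  \medskip\noindent\textbf{Estimate at a Front.} We show that the sum
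  in~\eqref{eq:dPhi} is at most $C\epsilon$. At a front of strength $s$, either
  $q_i^- q_i^+>0$ and $|[W_i]| \leq \kappa s$, or
  $|q_i^\pm| \leq |[q_i]| \leq Cs$. In both cases, $W_i|q_i|$ jumps by at most
  $Cs$. At a total cost $C\epsilon$, we may therefore discard the nonphysical
  fronts and replace the speed of every other front by $\pm\hat c$, computed at
  its two pressures. Put
  \begin{displaymath}
    F_i = (\lambda_i-\sigma) \, q_i, \qquad
    M_i = |F_i^-| + |F_i^+|, \qquad
    \mathcal{E} = s \, (M_1+M_2+\epsilon) .
  \end{displaymath}
  It suffices to prove that
  \begin{equation}
    \label{eq:front}
    E_i \leq -\tfrac12 \, \kappa s M_i + C \, \mathcal{E}
    \qquad (i=1,2),
  \end{equation}
  for then $61 E_1+E_2 \leq C s \epsilon$ once $\kappa$ is large. Since
  $E_i \leq 2M_i$, \eqref{eq:front} certainly holds if
  $M_i \leq C\mathcal{E}$.

  Exchanging $U$ with $\tilde U$, or $(y,w)$ with $(-y,-w)$, we need only
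  consider a $2$-front of $U$. Then $\sigma = \hat c(p^-,p^+)$ and
  $\lambda_2^\pm = \hat c(p^\pm,\tilde p)$, so that the monotonicity of
  $\hat c$ gives
  \begin{equation}
    \label{eq:signs}
    \lambda_1^\pm - \sigma \leq -c, \qquad
    \operatorname{sgn}(\lambda_2^\pm-\sigma) = -\operatorname{sgn} P^\mp, \qquad
    |\lambda_2^\pm-\sigma| \leq C \, |P^\mp| .
  \end{equation}
  Let $G = V + \sigma(\tau-\tilde\tau)$ and $H = P - \sigma V$. Then
  $F_1 = \hat c\,G - H$ and $F_2 = \hat c\,G + H$. The Rankine--Hugoniot
  conditions say that $[G]=[H]=0$ at a shock. At a rarefaction front, these
  jumps are $O(s^2) = O(s\epsilon)$. As $G = (F_1+F_2)/(2\hat c)$ and
  $|[\hat c]| \leq Cs$, we obtain
  \begin{equation}
    \label{eq:jumpF}
    |[F_i]| \leq C \, \mathcal{E} .
  \end{equation}

  \emph{Case 1: $i=2$ and $P^-P^+<0$.} At a shock, $P^->0>P^+$. Hence
  $\lambda_2^+<\sigma<\lambda_2^-$ and $E_2 \leq -M_2$, which
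  gives~\eqref{eq:front}. At a rarefaction front,
  $|P^\pm| \leq Cs \leq C\epsilon$. Since $q_1+q_2 = 2P/\hat c$, we get
  $|q_2^\pm| \leq |q_1^\pm| + C\epsilon$, and~\eqref{eq:signs} yields
  $M_2 \leq C\mathcal{E}$.

  In all remaining cases there is $\omega = \pm1$ with
  $\omega\,(\lambda_i^\pm-\sigma) \geq 0$ on both sides. Namely, $\omega=-1$ if
  $i=1$, while for $i=2$ we choose $\omega$ so that $\omega P^\pm \leq 0$.

  \emph{Case 2: $q_i^-q_i^+ \leq 0$.} Then $F_i^-F_i^+ \leq 0$, so that
  $M_i = |[F_i]| \leq C\mathcal{E}$.

  \emph{Case 3: $q_i^-q_i^+ > 0$.} Now $[W_1] = \kappa s$ if $i=1$, and
  $[W_2] = \kappa s \operatorname{sgn} q_2$ if $i=2$. By~\eqref{eq:jumpF},
  \begin{displaymath}
    E_i = \omega \, \big[W_i |F_i|\big]
    \leq \tfrac12 \, \omega \, [W_i] \, M_i + C \, \mathcal{E} .
  \end{displaymath}
  This is~\eqref{eq:front}, unless $i=2$ and
  $\omega = \operatorname{sgn} q_2$. In that event $q_2^\pm P^\pm \leq 0$,
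  whence $|q_2^\pm| \leq |q_1^\pm|$. Then~\eqref{eq:signs} gives
  $M_2 \leq C\delta_0 M_1$. Thus $\kappa s M_2 \leq C\mathcal{E}$,
  and~\eqref{eq:front} follows again.

  \medskip\noindent\textbf{The $\L1$ Bound.} Since
  $|\hat c - c| \leq C\delta_0$, for small $\delta_0$ the first term
  in~\eqref{eq:dPhi} is at most
  \begin{displaymath}
    2 \, |P+\hat c \, V| - 61 \, |P - \hat c \, V|
    \leq 3 \, |P + c \, V| - 60 \, |P - c \, V| .
  \end{displaymath}
  Integrate~\eqref{eq:dPhi} over $[0,T]$ and let $\epsilon\to0$ along a
  subsequence converging a.e. For a.e.~$\xi$, the resulting inequality passes
  to the exact solutions. Letting $\xi\to0$, dominated convergence
  gives~\eqref{eq:gasL1}. The choice $\tilde U = 0$ shows that $b \in \L1$.

  \medskip\noindent\textbf{The $\BV$ Bound.} For $\ell>0$, let
  $a_\ell(t) = a(t-\ell)$ if $t>\ell$ and $a_\ell(t)=0$ otherwise. Let
  $U_\ell = \mathcal{P}(U^o,a_\ell)$ return the signal $b_\ell$. All data in
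  this step have size at most $C\theta$, so~\eqref{eq:gasL1} applies to them
  after reducing $\delta_0$. It shows that $U_\ell = \mathcal{P}(U^o,0)$ up to
  time $\ell$. Hence $\norm{U_\ell(\ell)-U^o}_{\L1} \leq C\ell\tv(U^o)$
  by~(G1). Compare $U$ first with $U_\ell$, and then with
  $U_\ell(\ell+\cdot) = \mathcal{P}\left(U_\ell(\ell),a\right)$:
  \begin{displaymath}
    20 \norm{b_\ell-b}_{\L1} \leq \norm{a_\ell-a}_{\L1} \leq 2\ell\tv(a),
    \qquad
    \norm{b_\ell(\ell+\cdot)-b}_{\L1} \leq C\ell\tv(U^o) .
  \end{displaymath}
  So $\norm{b(\ell+\cdot)-b}_{\L1}/\ell$ is bounded by the right hand side
  of~\eqref{eq:gasTV}. Let $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WP}]
  Let $\eta > \max\{c,1\}$. Take a datum $u^o \in \bar u + \L1\cap\BV$, with
  pressure $p^o$ and speed $v^o$, and put
  \begin{displaymath}
    \theta = \wtv_\eta(u^o), \qquad h = \frac{m}{\eta}, \qquad
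    r = \frac{\eta-c}{\eta+c} \in \oi{0,1} .
  \end{displaymath}
  The subscripts $-$ and $+$ refer to the interfaces $z=0$ and $z=m$, where
  $w_\pm = \pm v$. We write $a = (a_-,a_+)$, and similarly for the other
  signals.

  \medskip\noindent\textbf{The Liquid.} By d'Alembert's formula, the solutions
  in the liquid are
  \begin{equation}
    \label{eq:dAlembert}
    (p+\eta v)(t,z) = B_-\left(t-\frac{z}{\eta}\right), \qquad
    (p-\eta v)(t,z) = B_+\left(t-\frac{m-z}{\eta}\right) .
  \end{equation}
  They conserve energy, hence they are entropy solutions. The datum $u^o$
  prescribes $B$ on $\oi{-h,0}$. The traces of the liquid satisfy
  $p_\pm-\eta w_\pm = B_\pm$ and $p_\pm+\eta w_\pm = A_\pm$, where
  \begin{displaymath}
    A_\pm(t) = B_\mp(t-h) .
  \end{displaymath}
  Those of the gas satisfy $p_\pm+cw_\pm = a_\pm$ and $p_\pm-cw_\pm = b_\pm$.
  The two sets of traces agree exactly when
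  \begin{equation}
    \label{eq:scatter}
    a = r \, b + (1-r) \, A, \qquad B = (1+r) \, b - r \, A .
  \end{equation}
  Given $b \in \L1\cap\BV$, these relations determine $B$ and $a$ on successive
  time intervals of length $h$. They imply the key inequality
  $|a| + |B| \leq 3\,|b| + |A|$, whose integral is
  \begin{equation}
    \label{eq:liqL1}
    \int_0^T |a| \, dt + \int_{T-h}^T |B| \, dt
    \leq 3 \int_0^T |b| \, dt + \int_{-h}^0 |B| \, dt .
  \end{equation}
  By linearity, \eqref{eq:liqL1} also holds for differences. The key inequality
  holds for increments too, so that
  \begin{displaymath}
    \tv(a;\oi{0,T}) + \tv(B;\oi{T-h,T})
    \leq 3\tv(b) + \tv(B;\oi{-h,0}) + |B(0+)-B(0-)| .
  \end{displaymath}
  Let $b^o$ be the pair of values of $p-cw$ at the two ends of the initial
  liquid. Then $B(0-) = (1+r)\,b^o - r\,A(0+)$, so the last jump equals
  $(1+r)\,|b(0+)-b^o| \leq 2\tv(b)+C\theta$. Therefore,
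  \begin{equation}
    \label{eq:liqTV}
    \tv(a;\oi{0,T}) + \tv(B;\oi{T-h,T}) \leq 5\tv(b) + C\theta .
  \end{equation}

  \medskip\noindent\textbf{The Contraction.} The set
  $X = \left\{a \in \L1(\R^+;\R^2) \colon \tv(a) \leq \delta_0/2\right\}$ is
  complete in the $\L1$ distance. Let $\theta\leq\delta_0/2$. For $a \in X$,
  solve~\eqref{eq:ibvp} in both columns of gas to obtain $b$. Call $\Lambda a$
  the signal that~\eqref{eq:scatter} produces from $b$. By
  Lemma~\ref{lem:gas}, \eqref{eq:liqL1} and~\eqref{eq:liqTV}, we have
  $\Lambda a \in \L1$ and
  \begin{displaymath}
    \tv(\Lambda a) \leq \frac12 \tv(a) + C\theta, \qquad
    \norm{\Lambda a - \Lambda\tilde a}_{\L1}
    \leq \frac{3}{20} \norm{a-\tilde a}_{\L1} .
  \end{displaymath}
  Hence there is $\delta_1>0$, independent of $\eta$, such that $\Lambda$ is a
  contraction of $X$ whenever $\theta\leq\delta_1$. Its fixed point satisfies
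  \begin{equation}
    \label{eq:TVab}
    \tv(a) + \tv(b) \leq C\theta .
  \end{equation}
  Define $S^\eta_t u^o$ through $\mathcal{P}$ in the gas and
  through~\eqref{eq:dAlembert} in the liquid. This map is $\L1$-continuous in
  $t$ and satisfies the interface conditions for a.e.~$t$. At such times, (G1)
  and~\eqref{eq:liqTV} give
  \begin{equation}
    \label{eq:WTV}
    \wtv_\eta(S^\eta_t u^o) \leq C\theta ,
  \end{equation}
  because $\tv(p;\liq) + \eta\tv(v;\liq) \leq \tv(B;\oi{t-h,t})$. Lower
  semicontinuity extends~\eqref{eq:WTV} to all $t$. In particular, the specific
  volume and the physical pressure stay positive if $\delta_1$ is small and
  $\eta_*$ is large. This proves points~6 and~7.

  \medskip\noindent\textbf{The Semigroup.} Choose $\delta\leq\delta_1$ with
  $C\delta\leq\delta_1$, for $C$ as in~\eqref{eq:WTV}, and set
  \begin{displaymath}
    \mathcal{D}^\eta =
    \left\{S^\eta_t u^o \colon t\geq0, \ \wtv_\eta(u^o)<\delta\right\} .
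  \end{displaymath}
  The construction above applies to every element of $\mathcal{D}^\eta$.
  By~(G2) and~\eqref{eq:dAlembert}, the fixed point for the datum
  $S^\eta_tu^o$ is $a(t+\cdot)$. This gives point~2 and the invariance of
  $\mathcal{D}^\eta$. The particular data in point~1 have
  $\wtv_\eta \leq C\delta_*$ by~\textbf{(c)}, so point~1 holds for small
  $\delta_*$.

  For point~3, apply~\eqref{eq:gasL1} in both columns and~\eqref{eq:liqL1} to
  the difference of two solutions, and add. The terms in $a$ cancel and those
  in $b$ can be dropped, as $20>3$. What remains is the desired estimate.
  Indeed, for a difference, $p=-\eta^2\tau$ in the liquid and
  \begin{displaymath}
    \int_{T-h}^T |B| \, dt
    = \frac1\eta \int_0^m \left(|p+\eta v|+|p-\eta v|\right)(T,z) \, dz
    = 2 \int_0^m \max\left\{\eta|\tau|, |v|\right\}(T,z) \, dz .
  \end{displaymath}

  \medskip\noindent\textbf{The Remaining Points.} Point~4 follows from~(G1) in
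  the gas, and from~\eqref{eq:WTV} and the equations in the liquid. Point~9 is
  part of~(G1). It implies point~8: for
  $\varphi \in \mathbf{C^1_c}(\oi{0,+\infty})$ and a.e.~$z\in\gas$,
  \begin{displaymath}
    \left|\int v(t,z) \, \varphi'(t) \, dt\right|
    = \left|\frac{d}{dz}\int p(t,z) \, \varphi(t) \, dt\right|
    \leq C \norm{\varphi}_{\L\infty} .
  \end{displaymath}
  The left hand side is continuous in $z$, so the bound holds on all of $\gas$.
  The same argument applies to $\tau$, and the bound for $p_g(\tau)$ follows.

  Finally, let $u^o$ be piecewise constant. Take $t_0<h$ so small that~(G3)
  applies in both columns and $A$ is constant on $\oi{0,t_0}$. The elements of
  $X$ that are constant on $\oi{0,t_0}$ form a closed set, which is invariant
  under $\Lambda$ by~(G3) and~\eqref{eq:scatter}. This set thus contains the
  fixed point. So each interface emits one Lax wave into each phase, with a
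  common value of $(p,v)$ between them. Together with~(G3)
  and~\eqref{eq:dAlembert}, this proves point~5.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  Since $u^o=\bar u_l$ in the liquid, $\theta=\wtv_\eta(u^o)$ does not depend
  on $\eta$ and is at most $C\delta_*$. This gives point~1.

  \medskip\noindent\textbf{The Liquid is Almost Rigid.} Introduce the mean
  speed of the liquid and the deviations from it at the interfaces:
  \begin{displaymath}
    \mu(t) = \frac1m \int_0^m v(t,z) \, dz, \qquad e_\pm = w_\pm \mp \mu .
  \end{displaymath}
  We omit the superscript $\eta$ when no confusion arises. By~\eqref{eq:WTV},
  \begin{equation}
    \label{eq:rigid}
    |\tau-\bar\tau_l| \leq C/\eta^2
    \quad \mbox{and} \quad
    |v-\mu| \leq C/\eta
    \qquad \mbox{on } \R^+\times\liq .
  \end{equation}
  Since $1-r \geq c/\eta$, the first relation in~\eqref{eq:scatter}
  and~\eqref{eq:TVab} give $\tv(B;\oi{-h,+\infty}) = \tv(A) \leq C\eta$.
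  By~\eqref{eq:dAlembert}, for $z,z' \in [0,m]$,
  \begin{displaymath}
    \int_0^{+\infty} |v(t,z)-v(t,z')| \, dt
    \leq \frac{h}{2\eta} \tv(B;\oi{-h,+\infty}) \leq \frac{C}{\eta} .
  \end{displaymath}
  Averaging in $z'$, we get $\norm{e}_{\L1(\R^+)} \leq C/\eta$. The balance of
  momentum reads $m\dot\mu = p_- - p_+$. As $p_\pm = b_\pm + c\,w_\pm$, we
  obtain
  \begin{equation}
    \label{eq:ode}
    m\,\dot\mu + 2c\,\mu = b_- - b_+ + c\,(e_- - e_+), \qquad
    a_\pm = b_\pm \pm 2c\,\mu + 2c\,e_\pm .
  \end{equation}

  \medskip\noindent\textbf{The Cauchy Estimate.} For $\eta'>\eta$, write
  $Df = f^\eta - f^{\eta'}$. Since $D\mu(0)=0$, the first equation
  in~\eqref{eq:ode} yields
  \begin{displaymath}
    m \, |D\mu(T)| + 2c \int_0^T |D\mu| \, dt
    \leq \int_0^T \left(|Db| + c\,|De|\right) dt .
  \end{displaymath}
  The second one then gives the analogue of~\eqref{eq:liqL1}:
  \begin{equation}
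    \label{eq:rigidL1}
    \int_0^T |Da| \, dt + 2m \, |D\mu(T)|
    \leq 3 \int_0^T |Db| \, dt + \frac{C}{\eta} .
  \end{equation}
  Add~\eqref{eq:gasL1} for the two columns, where the initial data coincide:
  \begin{displaymath}
    \frac1C \norm{Du(T)}_{\L1(\gas)} + 2m \, |D\mu(T)|
    + 17 \int_0^T |Db| \, dt \leq \frac{C}{\eta}
    \qquad \mbox{for all } T \geq 0 .
  \end{displaymath}
  By~\eqref{eq:rigidL1}, also $\norm{Da}_{\L1(\R^+)} \leq C/\eta$.

  \medskip\noindent\textbf{The Limit.} Thus $a^\eta$ converges in $X$ to some
  $a^*$, and $\mu^\eta$ converges uniformly to some $v_l$, both with error
  $C/\eta$. The functions $\mu^\eta$ and $\dot\mu^\eta$ are bounded by
  $C\theta$, so $v_l \in \mathbf{W^{1,\infty}}$. Define $u_*$ as
  $(\bar\tau_l,v_l)$ in the liquid, and in the gas as the solution
  to~\eqref{eq:ibvp} given by $\mathcal{P}$ with boundary data $a^*_\pm$.
  Then~\eqref{eq:gasL1} and~\eqref{eq:rigid} give
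  $\norm{u^\eta(t)-u_*(t)}_{\L1} \leq C/\eta$. Moreover,
  $\wtv_\eta\left(u_*(t)\right) \leq C\delta_* < \delta$ for small $\delta_*$.
  Points~2 and~3 are proved.

  The traces from the liquid converge uniformly by~\eqref{eq:rigid}. Those from
  the gas at the interfaces are determined by $a^\eta$ and $b^\eta$, so they
  converge in $\L1(\R^+)$ by~\eqref{eq:gasL1}. At $z \in \gas$, average over an
  interval of length $\ell$ contained in $\gas$ and having $z$ as an endpoint.
  By~(G1),
  \begin{displaymath}
    \int_0^T |u^\eta(t,z\pm)-u_*(t,z\pm)| \, dt
    \leq \frac{C\,T}{\ell\,\eta} + C\,\ell ,
  \end{displaymath}
  and $\ell=\eta^{-1/2}$ completes point~4. Point~5 follows by letting
  $\eta\to+\infty$ in $w_\pm = \pm\mu+e_\pm$ and in $m\dot\mu = p_- - p_+$.

  Finally, the momentum equation shows that, in the sense of distributions on
  $\R^+\times\liq$,
  \begin{displaymath}
    p^\eta\left(\tau^\eta(t,z)\right)
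    = p^\eta_-(t) - \partial_t \int_0^z v^\eta(t,\zeta) \, d\zeta
    \; \longrightarrow \; p^*_-(t) - z \, \dot v_l(t)
    = \left(1-\frac zm\right) p^*_-(t) + \frac zm \, p^*_+(t) ,
  \end{displaymath}
  where $p^*_\pm$ are the traces of the gas pressure of $u_*$. The pressures
  are uniformly bounded by~\eqref{eq:WTV}, so the convergence is weak* in
  $\L\infty$. This is point~6.
\end{proof}

\end{document}
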